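\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{n_\gamma}
\newcommand{\p}{p_\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Short Proof of the Incompressible Limit]
{A Short Proof of the Incompressible Limit for a Tumour Growth Model with Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of David and Schmidtchen on the
incompressible limit of a tissue growth model with drift. Testing the density
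equation once, with a truncated average of the pressure, shows that the pressure
is close to this average in $L^2_tH^1_x$. The Arzel\`a--Ascoli theorem then gives
strong compactness of the pressure gradient, and the complementarity relation
follows. The proof uses no $BV$ or second-order estimate, no compensated
compactness, and no energy identity for the limit problem. We also give a short
variational proof that the limit is unique.
\end{abstract}

\maketitle

\section{Introduction}

A growing tissue can be described by its cell density or by the region it
occupies. One passes from the first description to the second by making the
pressure law infinitely stiff. We study this passage for the equation
\begin{equation}\label{eq:n}
 \partial_t\n-\nabla\cdot(\n\nabla\p)-\nabla\cdot(\n\nabla\Phi)=\n G(\p),
 \qquad \p=\n^\gamma,
\end{equation}
in $\R^d$, where $\n$ is the density, $\p$ the pressure, $G$ the growth rate and
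$\Phi=\Phi(x,t)$ a given potential. The pressure solves
\begin{equation}\label{eq:p}
 \partial_t\p=\gamma\p\big(\Delta\p+\Delta\Phi+G(\p)\big)
 +\nabla\p\cdot\nabla(\p+\Phi).
\end{equation}
Dividing by $\gamma$ and letting $\gamma\to\infty$ leads formally to the
\emph{complementarity relation}
$p_\infty(\Delta p_\infty+\Delta\Phi+G(p_\infty))=0$, which was proved by David
and Schmidtchen \cite{DS}. The weak form of Eq.~\eqref{eq:p} is quadratic in
$\nabla\p$, so the difficulty is to show that $\nabla\p$ is strongly compact in
$L^2$. Our purpose is to obtain this compactness from one elementary estimate.
We first recall how it has been obtained so far.

\subsection{Historical Notes -- Compactness from Regularity}
For the porous medium equation, the limit $\gamma\to\infty$ goes back to
B\'enilan and Crandall \cite{BC} and to Caffarelli and Friedman \cite{CF}.
Perthame, Quir\'os and V\'azquez \cite{PQV} added pressure-dependent growth and
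derived the complementarity relation from $BV$ bounds and an estimate of
Aronson--B\'enilan type. Kim, Po\v{z}\'ar and Woodhouse \cite{KPW} treated a drift
and a prescribed growth rate by viscosity solutions.

The proof in \cite{DS}, which builds on \cite{DP}, also proceeds through
regularity. It establishes $BV$ bounds in space and time, an $L^4$ bound on
$\nabla\p$, and an $L^3$ bound on the negative part of $\Delta\p+G(\p)$, and then
combines them in a compactness argument. For a model without drift, Guillen, Kim
and Mellet \cite{GKM} keep the $BV$ bounds but replace the second-order estimates
by an obstacle problem for the limit pressure.

\subsection{Later Advances -- Compactness from the Limit Equation}
\label{sec:later}
A second method starts from weak limits. It is due to Price and Xu \cite{PX}, Liu
and Xu \cite{LX}, Jacobs \cite{J} and David \cite{D}, and was recently applied to
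an age-structured model by Wildes \cite{W}. The shortest version we know that
includes both drift and growth is that of He, Li and Perthame \cite{HLP}. After
the basic a priori estimates, it has four stages.
\begin{enumerate}[(i)]
 \item A bound on $\partial_t\n$ in $L^2_tH^{-1}_x$ and compensated compactness
 give $p_\infty(1-n_\infty)=0$ for the weak limits.
 \item One deduces $n_\infty\nabla p_\infty=\nabla p_\infty$ and, by difference
 quotients in time, $\langle\partial_tn_\infty,p_\infty\rangle=0$. This is the
 energy identity of the limit equation.
 \item The difference of the equations for $\n$ and $n_\infty$ is tested with
 $\frac{\gamma}{\gamma+1}\n^{\gamma+1}-p_\infty$, which gives strong convergence
 of $\nabla\n^{\gamma+1}$. The reaction term is treated as in \cite{D}, by
 monotonicity and compensated compactness.
 \item A further a priori estimate transfers the convergence to $\nabla\p$.
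\end{enumerate}
These works cover situations that we do not consider, such as systems, non-local
drifts and data without compact support. The comparison below concerns
Eq.~\eqref{eq:n} only.

\subsection{Our Contribution}
We replace the regularity estimates of the first method, and all four stages of
the second, by one inequality at fixed $\gamma$, Lemma~\ref{lem:key}. Let $\psi$
be an average of $\p$ over nearby points and earlier times, cut off at small
values. Averaging and truncating do not increase the Dirichlet integral, so
\[
 \iint|\nabla(\p-\psi)|^2\le 2\iint\nabla\p\cdot\nabla(\p-\psi).
\]
Testing Eq.~\eqref{eq:n} with $\psi$ and using the usual energy estimate shows
that the right-hand side is small. Thus $\p$ is close to a function whose
derivatives are bounded uniformly in $\gamma$. This has three advantages.
\begin{itemize}
 \item Compactness of $\p$ and $\nabla\p$, in space and time together, is known
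 before any limit is taken. No product or nonlinear function of merely weakly
 convergent sequences has to be identified.
 \item The only compactness theorem needed for the pressure is that of
 Arzel\`a and Ascoli.
 \item We need no derivatives of the initial data or of $G$, and no time
 derivatives or third derivatives of $\Phi$.
\end{itemize}

Several ingredients are borrowed. The barrier and the energy estimate of
Section~\ref{sec:apriori} are those of \cite{PQV,DS}. The exponential average in
time is the regularisation of Landes \cite{La}, and mollification in time has been
used for the complementarity relation before, for instance in \cite{HV}. The
monotonicity of $G$ plays the same role as in \cite{J,D}. The estimate can be read
as an approximate form of the variational characterisation of the pressure in
\cite{MRS,GKM}. What is new, as far as we know, is to use a truncated average of
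$\p$ itself as the competitor, and so to obtain compactness directly.

We also reprove the uniqueness theorem of \cite{DS}. Our argument needs neither
the dual parabolic problem of \cite{PQV,DS} nor the doubling of variables of
\cite{Ig}.

\subsection{Problem Setting and Main Results}
Fix $T>0$, write $Q_T=\R^d\times(0,T)$, and let $\gamma\ge2$. We assume that there
are a bounded set $K$ and constants $p_M,L>0$, independent of $\gamma$, such that
\begin{gather}
 \n^0\ge0,\qquad (\n^0)^\gamma\le p_M,\qquad \supp\n^0\subset K,
 \tag{A-$n^0$}\label{A:n}\\
 G \text{ is continuous and non-increasing on }[0,\infty),\qquad G(0)\ge0,
 \tag{A-$G$}\label{A:G}\\
 D^2\Phi\in L^\infty_{\mathrm{loc}}(\R^d\times[0,T]),\qquad
 |\nabla\Phi|\le L(1+|x|),\qquad \Delta\Phi\le L.
 \tag{A-$\Phi$}\label{A:Phi}
\end{gather}
As in \cite{DS}, we consider the usual weak solutions: $\n\ge0$ is bounded and has
bounded support in $Q_T$, $\p\in L^2(0,T;H^1(\R^d))$, and Eq.~\eqref{eq:n} holds in
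distributions with initial datum $\n^0$. No uniformity in $\gamma$ is assumed
here. We always take the representative of $\n$ that is weakly continuous on
$[0,T]$.

\begin{remark}
These hypotheses are weaker than those used in \cite{DS}. There the bounds on
$\Phi$ are listed as local, but the barrier is built from
$\|\nabla\Phi\|_\infty$ and $\|\Delta\Phi\|_\infty$. Likewise, $G'<0$ is listed on
$[0,p_M]$ and used on the whole range of $\p$. Our global conditions serve only to
prove the bounds \eqref{eq:bounds} below, which are part of the setting of
\cite{DS}. Given these, the proof of Theorem~\ref{thm:main} uses only that
$\nabla\Phi$ and $\Delta\Phi$ are locally bounded and that $G$ is continuous and
non-increasing on $[0,P]$.
\end{remark}

\begin{theorem}[Complementarity relation]\label{thm:main}
Assume \eqref{A:n}, \eqref{A:G} and \eqref{A:Phi}. Every sequence
$\gamma\to\infty$ has a subsequence along which
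\[
 \p\to p_\infty \ \text{ strongly in } L^2(0,T;H^1(\R^d)),\qquad
 \n\rightharpoonup n_\infty \ \text{ weakly-$*$ in } L^\infty(Q_T).
\]
Along it, Eq.~\eqref{eq:p} divided by $\gamma$ passes to the limit and gives
\begin{equation}\label{eq:cr}
 p_\infty\big(\Delta p_\infty+\Delta\Phi+G(p_\infty)\big)=0
 \quad\text{in }\mathcal D'(Q_T).
\end{equation}
The limits are bounded, have bounded support, and satisfy
\begin{subequations}\label{eq:limit}
\begin{gather}
 \partial_tn_\infty=\Delta p_\infty+\nabla\cdot(n_\infty\nabla\Phi)
 +n_\infty G(p_\infty)\quad\text{in }\mathcal D'(Q_T),\label{eq:limit1}\\
 0\le n_\infty\le1,\qquad p_\infty\ge0,\qquad p_\infty(1-n_\infty)=0
 \quad\text{a.e. in }Q_T.\label{eq:limit2}
\end{gather}
\end{subequations}
The initial datum of $n_\infty$ is the weak-$*$ limit of $\n^0$ along the
subsequence.
\end{theorem}

Here $p\Delta p$ stands for $\nabla\cdot(p\nabla p)-|\nabla p|^2$. If the
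hypotheses hold for every $T$, a diagonal argument gives one subsequence for all
$T$.

\begin{theorem}[Uniqueness of the limit]\label{thm:unique}
Assume \eqref{A:G} and \eqref{A:Phi}. For a given initial density, system
\eqref{eq:limit} has at most one solution
$(n_\infty,p_\infty)\in L^\infty(Q_T)\times L^2(0,T;H^1(\R^d))$ with bounded
support and integrable reaction term. In particular, if $\n^0$ converges
weakly-$*$, then the whole family converges in Theorem~\ref{thm:main}.
\end{theorem}

Section~\ref{sec:apriori} contains the standard a priori bounds and
Section~\ref{sec:key} the new estimate. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:limit}, and Theorem~\ref{thm:unique} is proved in
Section~\ref{sec:unique}.

\section{A Priori Estimates}\label{sec:apriori}

Like \cite{DS}, we use two classical facts about Eq.~\eqref{eq:n} at fixed
$\gamma$. One is the comparison principle. The other is the pressure equation
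\eqref{eq:p}, whose weak form reads, for $\varphi\in C_c^\infty(Q_T)$,
\begin{equation}\label{eq:pweak}
 \iint_{Q_T}\Big[\nabla(\p+\Phi)\cdot\nabla(\p\varphi)-\p G(\p)\varphi\Big]
 =\frac1\gamma\iint_{Q_T}\Big[\p\,\partial_t\varphi
 +\varphi\,\nabla\p\cdot\nabla(\p+\Phi)\Big].
\end{equation}
For completeness, both are verified for our class of solutions, independently of
the rest of the paper, in Lemma~\ref{lem:comparison} and Appendix~\ref{app}.
From now on, $C$ denotes constants that do not depend on $\gamma$.

\begin{lemma}[A priori estimates]\label{lem:apriori}
There are $P,R>0$, independent of $\gamma$, such that
\begin{equation}\label{eq:bounds}
 0\le\p\le P,\qquad \supp\n(t)\subset \overline{B_R}\quad\text{for }0\le t\le T.
\end{equation}
Moreover, $\|\nabla\p\|_{L^2(Q_T)}\le C$ and
\begin{equation}\label{eq:energy}
 \iint_{Q_T}\Big[\nabla(\p+\Phi)\cdot\nabla\p-G(\p)\p\Big]\le\frac C\gamma.
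\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi=a(r(t)^2-|x|^2)_+$, where $a=L+G(0)$, $r(t)=r_0e^{2(a+L)t}$, and
$r_0\ge1$ is so large that $\Pi(\cdot,0)\ge p_M$ on $K$. On $\{\Pi>0\}$,
\[
 \partial_t\Pi=4a(a+L)r^2\ge\nabla\Pi\cdot\nabla(\Pi+\Phi),
 \qquad \Delta\Pi+\Delta\Phi+G(0)\le0 .
\]
Hence $N=\Pi^{1/\gamma}\in W^{1,1}(Q_T)$ satisfies
$\partial_tN-\nabla\cdot(N\nabla(\Pi+\Phi))\ge G(0)N$. Since $G\le G(0)$,
comparison gives $\n\le N$, which proves \eqref{eq:bounds}.

In Eq.~\eqref{eq:pweak} take $\varphi=\theta(t)$ on $B_R$, and let $\theta\ge0$
increase to $1$ with $\int_0^T|\theta'|\le2$. This yields
\[
 \Big|\Big(1-\frac1\gamma\Big)\iint_{Q_T}\nabla(\p+\Phi)\cdot\nabla\p
 -\iint_{Q_T}G(\p)\p\Big|\le\frac{2P|B_R|}\gamma .
\]
Young's inequality gives the bound on $\nabla\p$, and \eqref{eq:energy} follows.
\end{proof}

\section{A Stronger Bound on $\p$}\label{sec:key}

In this section we drop the index $\gamma$. We put $\Omega=B_{R+1}$ and
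$\OT=\Omega\times(0,T)$; double integrals and norms are over $\OT$ unless stated
otherwise. For $0<\eps<1$, the constants $C$ are independent of $\eps$, while
$C_\eps$ may depend on $\eps$ but not on $\gamma$.

Let $\rho_\eps\ge0$ be a smooth mollifier on $\R^d$ supported in $B_{\eps^3}$. Let
$\chi_\eps$ be smooth and convex, with $\chi_\eps=0$ on $(-\infty,\eps]$ and
$\chi_\eps'=1$ on $[2\eps,\infty)$. We average the pressure in space, average it
over the past, and truncate:
\[
 \tilde p=\rho_\eps*p,\qquad
 q(t)=\frac1{\eps^2}\int_0^te^{-(t-s)/\eps^2}\,\tilde p(s)\,ds,\qquad
 \psi=\chi_\eps(q).
\]
Then $\psi$ vanishes at $t=0$ and near $\partial\Omega$, and
\begin{equation}\label{eq:q}
 \eps^2\partial_tq=\tilde p-q,\qquad 0\le\psi\le q\le P,\qquad q-\psi\le2\eps .
\end{equation}
The standard properties of convolutions give
\begin{equation}\label{eq:conv}
 \|\nabla\psi\|_{L^2}\le\|\nabla q\|_{L^2}\le\|\nabla p\|_{L^2}\le C,\qquad
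 \|p-\tilde p\|_{L^1}\le\eps^3\|\nabla p\|_{L^1}\le C\eps^3 .
\end{equation}
Since $0\le p\le P$, each spatial derivative of $\tilde p$, $q$ and $\partial_tq$
is bounded uniformly in $\gamma$. Therefore
\begin{equation}\label{eq:lip}
 \|\psi\|_{W^{1,\infty}(\OT)}+\|\nabla\psi\|_{W^{1,\infty}(\OT)}\le C_\eps .
\end{equation}

\begin{lemma}[The pressure is close to its average]\label{lem:key}
There is a function $\omega$, independent of $\gamma$, with $\omega(\eps)\to0$ as
$\eps\to0$, such that
\[
 \iint|\nabla(p-\psi)|^2\le\omega(\eps)+\frac{C_\eps}\gamma .
\]
\end{lemma}

\begin{proof}
Let $m=(1-n)_+$ and $u=\frac\gamma{\gamma+1}np$, so that $n\nabla p=\nabla u$. As
$s^\gamma(1-s)\le1/\gamma$ on $[0,1]$ and $n\le P^{1/\gamma}\le1+P/\gamma$, we have
\begin{equation}\label{eq:stiff}
 0\le mp\le\frac1\gamma,\qquad |n-(1-m)|\le\frac C\gamma,\qquad
 |u-p|\le\frac C\gamma .
\end{equation}
Test Eq.~\eqref{eq:n} with $\psi$, writing $\partial_tn=\partial_t(n-1)$:
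\[
 \iint\Big[u\Delta\psi-n\nabla\Phi\cdot\nabla\psi+nG(p)\psi\Big]
 =\iint(1-n)\,\partial_t\psi+\int_\Omega(n(T)-1)\,\psi(T).
\]
The last integral is at most $C/\gamma$. By \eqref{eq:lip} and \eqref{eq:stiff},
replacing $u$ by $p$ and $n$ by $1-m$ in the other terms costs at most
$C_\eps/\gamma$. Thus
\[
 \iint\Big[G(p)\psi-\nabla(p+\Phi)\cdot\nabla\psi\Big]\le
 \underbrace{\iint m\Big[\partial_t\psi-\nabla\Phi\cdot\nabla\psi
 +G(p)\psi\Big]}_{\cI_1}+\frac{C_\eps}\gamma .
\]
We add \eqref{eq:energy} and use $\|\nabla\psi\|_{L^2}\le\|\nabla p\|_{L^2}$ to get
\begin{equation}\label{eq:main}
 \frac12\iint|\nabla(p-\psi)|^2\le\iint\nabla p\cdot\nabla(p-\psi)
 \le\cI_1+\underbrace{\iint\big(\Delta\Phi+G(p)\big)(p-\psi)}_{\cI_2}
 +\frac{C_\eps}\gamma .
\end{equation}

\emph{The term $\cI_1$.} We have $0\le\chi_\eps'\le1$ and, by convexity,
$\psi\le P\chi_\eps'(q)$. Moreover $q>\eps$ wherever $\chi_\eps'(q)\neq0$. Hence
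\eqref{eq:q} and Young's inequality give
\[
 \partial_t\psi-\nabla\Phi\cdot\nabla\psi+G(p)\psi
 \le\chi_\eps'(q)\Big[\frac{\tilde p}{\eps^2}-\frac1\eps+C(1+|\nabla q|)\Big]
 \le\frac{\tilde p}{\eps^2}+C\eps\,(1+|\nabla q|^2).
\]
Since $0\le m\le1$ and $m\tilde p\le|\tilde p-p|+1/\gamma$, it follows from
\eqref{eq:conv} that $\cI_1\le C\eps+C_\eps/\gamma$.

\emph{The term $\cI_2$.} Replacing $\psi$ by $q$ costs at most $C\eps$. Let
$\overline G(s)=\int_0^sG$. As $G$ is non-increasing and
$p-q=p-\tilde p+\eps^2\partial_tq$,
\[
 \iint G(p)(p-q)\le\iint G(q)(p-q)
 =\iint G(q)(p-\tilde p)+\eps^2\int_\Omega\overline G(q(T))\le C\eps^2 .
\]
In the remaining term we move the average onto $F=\mathbf 1_{\OT}\Delta\Phi$.
With the approximate identity
$k_\eps(x,t)=\rho_\eps(-x)\,\eps^{-2}e^{t/\eps^2}\mathbf 1_{\{t<0\}}$ on
$\R^{d+1}$, Fubini's theorem gives
\[
 \iint\Delta\Phi\,(p-q)=\iint p\,(F-k_\eps*F)
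 \le P\,\|F-k_\eps*F\|_{L^1(\R^{d+1})}.
\]
Inserting these bounds in \eqref{eq:main} proves the lemma with
$\omega(\eps)=C\eps+2P\|F-k_\eps*F\|_{L^1(\R^{d+1})}$.
\end{proof}

\begin{remark}
The three scales are chosen for $\cI_1$. Where the tissue is not saturated, the
pressure is negligible and $q$ relaxes on the time scale $\eps^2$. Above the level
$\eps$ it therefore decays at speed at least $1/\eps$, which absorbs the drift.
Smoothing in space at the finer scale $\eps^3$ perturbs this decay by only
$O(\eps)$ in $L^1$.
\end{remark}

\section{The Incompressible Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=L^2(0,T;H_0^1(\Omega))$, with norm $\|\nabla(\,\cdot\,)\|_{L^2(\OT)}$, and
let $\gamma\to\infty$ along a sequence. Given $\delta>0$, fix $\eps$ with
$\omega(\eps)<\delta^2$. By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, the
corresponding functions $\psi$ form a relatively compact subset of $X$. By
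Lemma~\ref{lem:key}, all but finitely many $\p$ lie within distance $\delta$ of
this set. Hence the sequence $(\p)$ is totally bounded in $X$.

Along a subsequence, then, $\p\to p_\infty$ in $X$ and almost everywhere, while
$\n$ and $\n^0$ converge weakly-$*$ in $L^\infty$. By \eqref{eq:bounds}, the limits
are supported in $\overline{B_R}$ and satisfy $0\le p_\infty\le P$ and
$0\le n_\infty\le1$. Dominated convergence gives $G(\p)\to G(p_\infty)$ in
$L^2(\OT)$.

The right-hand side of Eq.~\eqref{eq:pweak} is $O(1/\gamma)$, and each factor on
the left converges strongly in $L^2$. Thus
\[
 \iint_{Q_T}\Big[\nabla(p_\infty+\Phi)\cdot\nabla(p_\infty\varphi)
 -p_\infty G(p_\infty)\varphi\Big]=0\qquad\text{for all }\varphi\in C_c^\infty(Q_T),
\]
which is Eq.~\eqref{eq:cr}. Next, $|\p(1-\n)|\le C/\gamma$ by \eqref{eq:stiff}. As
$\p$ converges strongly and $\n$ weakly, we get $p_\infty(1-n_\infty)=0$. Finally,
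write Eq.~\eqref{eq:n} as
\[
 \partial_t\n=\Delta u_\gamma+\nabla\cdot(\n\nabla\Phi)+\n G(\p),
 \qquad u_\gamma=\tfrac{\gamma}{\gamma+1}\n\p .
\]
Here $u_\gamma\to p_\infty$ in $L^2$ by \eqref{eq:stiff}, and
$\n G(\p)\rightharpoonup n_\infty G(p_\infty)$. Passing to the limit against test
functions in $C_c^\infty(\R^d\times[0,T))$ gives Eq.~\eqref{eq:limit1} together
with its initial datum.
\end{proof}

\begin{remark}
The $BV$, $L^4$ and Aronson--B\'enilan estimates of \cite{DS} carry further
information under the stronger hypotheses made there. For instance, the $BV$ bound
makes the convergence of $\n$ strong. These estimates are not part of the two
theorems, and we neither use nor reprove them.
\end{remark}

\section{Uniqueness of the Limit}\label{sec:unique}

The following lemma applies both for finite $\gamma$ and in the limit. Its proof
differentiates the Moreau--Yosida regularisation in $H^{-1}$ of
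$w\mapsto\int w_+$. Regularising a convex Lyapunov functional in this way is
familiar from the theory of monotone operators \cite{Br}, and the truncation step
is the Beurling--Deny property of the Dirichlet integral. Single integrals are over
$\R^d$ unless indicated otherwise.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $w\in L^\infty(Q_T)$ and $v\in L^2(0,T;H^1(\R^d))$ have bounded support, with
$wv\ge0$ a.e. Suppose that
\[
 \partial_tw=\Delta v+\nabla\cdot(w\nabla\Phi)+f\quad\text{in }\mathcal D'(Q_T),
 \qquad f\le G(0)w-cv,
\]
where $c\ge0$ is measurable and $f,cv\in L^1(Q_T)$. Then
$\int w_+(t)\le e^{G(0)t}\int w_+(0)$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
We take $w$ weakly-$*$ continuous in time. For $\zeta$ in
$Z=\{\zeta\in H^1(\R^d):0\le\zeta\le1\}$, the equation gives
\begin{equation}\label{eq:w}
 \int(w(t)-w(s))\zeta
 =\int_s^t\!\!\int\Big[f\zeta-(\nabla v+w\nabla\Phi)\cdot\nabla\zeta\Big].
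\end{equation}
Let $\kappa$ be the sum of a positive constant and a non-negative function in
$C_c^\infty(Q_T)$. For $\lambda>0$ define
\[
 E_t(\zeta)=\frac12\int\big(|\nabla\zeta|^2+\kappa(t)\zeta^2\big),\qquad
 D(t)=\max_{\zeta\in Z}\Big\{\int w(t)\zeta-\lambda E_t(\zeta)\Big\}\ge0 .
\]
By the direct method the maximum is attained, at $\zeta_t$ say, and
\[
 \lambda E_t(\zeta_t)\le e_\lambda(t):=\int w_+(t)-D(t)\le\int w_+(t)\le C .
\]
Since $\mathbf 1_{\{w(t)>0\}}$ is an $L^1$-limit of elements of $Z$, we have
$e_\lambda(t)\to0$ as $\lambda\to0$, for each $t$. Below, $C$ may depend on
$\kappa$ but not on $\lambda$.

For fixed $\lambda$ the maximisers are bounded in $H^1$, so \eqref{eq:w} shows
that $D$ is absolutely continuous. Almost every $t$ is both a point of
differentiability of $D$ and a Lebesgue point of
$(f,\nabla v+w\nabla\Phi)$ in $L^1\times L^2$. Fix such a $t$ and write
$\zeta=\zeta_t$. The function $s\mapsto D(s)-\int w(s)\zeta+\lambda E_s(\zeta)$ is
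minimal at $s=t$, so its derivative vanishes there. With the bound on $f$, this
gives
\begin{equation}\label{eq:D}
 D'(t)\le-\underbrace{\int\big(\nabla v\cdot\nabla\zeta+\kappa v\zeta\big)}_{\mathcal J_1}
 -\underbrace{\int w\nabla\Phi\cdot\nabla\zeta}_{\mathcal J_2}
 +G(0)\int w_++\int|\kappa-c||v|+Ce_\lambda(t).
\end{equation}
We estimate $\mathcal J_1$ and $\mathcal J_2$ by two choices of $\eta\in Z$ in the
maximality condition
\begin{equation}\label{eq:max}
 \int w(\eta-\zeta)\le\lambda\big(E_t(\eta)-E_t(\zeta)\big).
\end{equation}

First take $\eta=\min\{1,(\zeta+hv)_+\}$ with $h>0$. At each point, $\eta-\zeta$ is
zero or has the sign of $v$, so $w(\eta-\zeta)\ge0$. Truncation does not increase
$E_t$, whence $E_t(\zeta+hv)\ge E_t(\eta)\ge E_t(\zeta)$. Letting $h\to0$ gives
$\mathcal J_1\ge0$.

Next take $\eta(x)=\zeta(x-hb(x))$, where $b$ is $\nabla\Phi(\cdot,t)$ times a
fixed smooth cut-off equal to $1$ on the support of $w$. The field $b$ is bounded
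and Lipschitz, uniformly in $t$. For small $h$, a change of variables gives
$E_t(\eta)\le(1+Ch)E_t(\zeta)$, and $(\eta-\zeta)/h\to-b\cdot\nabla\zeta$ in $L^2$
as $h\to0$. Hence \eqref{eq:max} gives
$-\mathcal J_2\le C\lambda E_t(\zeta)\le Ce_\lambda(t)$.

We now integrate \eqref{eq:D} and let $\lambda\to0$. By dominated convergence,
\[
 \int w_+(t)\le\int w_+(0)+G(0)\int_0^t\!\!\int w_++\iint_{Q_T}|\kappa-c||v| .
\]
As $c$ is integrable for the finite measure $|v|\,dx\,dt$, the last term can be
made arbitrarily small by the choice of $\kappa$. Gronwall's lemma concludes the
proof.
\end{proof}

The comparison used in Lemma~\ref{lem:apriori} is the case $w=\n-N$,
$v=\frac\gamma{\gamma+1}(\n^{\gamma+1}-N^{\gamma+1})$ and $c=0$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $(n_1,p_1)$ and $(n_2,p_2)$ be solutions with the same initial density, and set
$w=n_1-n_2$ and $v=p_1-p_2$. By \eqref{eq:limit2} we have $wv\ge0$ and
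$n_iG(p_i)=G(p_i)-(1-n_i)G(0)$. Therefore
\[
 n_1G(p_1)-n_2G(p_2)=G(0)w-cv,\qquad c=-\frac{G(p_1)-G(p_2)}{p_1-p_2}\ge0,
\]
with $c=0$ where $v=0$. Lemma~\ref{lem:comparison} gives $n_1\le n_2$, and by
symmetry $n_1=n_2$. The equation for $w$ then reduces to $\Delta v=cv$. Testing
with $\arctan v$ gives $\iint|\nabla v|^2/(1+v^2)\le0$. Since $v$ has bounded
support, $v=0$.
\end{proof}

\appendix
\section{The Pressure Equation for Weak Solutions}\label{app}

We derive Eq.~\eqref{eq:pweak} by the standard chain rule argument, cf.~\cite{AL}.
Fix $\gamma$ and drop the index. For $\delta>0$ let
$B(\sigma)=\gamma\int_0^\sigma(s^{\gamma-1}-\delta)_+\,ds$ and $z=B'(n)$. Being a
Lipschitz function of $p$ that vanishes at $p=0$, $z$ lies in $L^2(0,T;H^1)$. By
Eq.~\eqref{eq:n}, $\partial_tn\in L^2(0,T;H^{-1})$. Convexity gives
\[
 B(n(t+h))-B(n(t))\ge z(t)\big(n(t+h)-n(t)\big).
\]
Multiply by $0\le\varphi\in C_c^\infty(Q_T)$, integrate, divide by $h$, and let
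$h\to0$ from either side. The two resulting inequalities give
\[
 -\iint_{Q_T}B(n)\,\partial_t\varphi=\int_0^T\langle\partial_tn,z\varphi\rangle
 =\iint_{Q_T}\Big[nzG(p)\varphi
 -\nabla(p+\Phi)\cdot\big(nz\nabla\varphi+\varphi\,n\nabla z\big)\Big],
\]
and by linearity this holds for all $\varphi\in C_c^\infty(Q_T)$. As $\delta\to0$,
we have $B(n)\to p$ and $nz\to\gamma p$ uniformly, and
$n\nabla z=(\gamma-1)\mathbf 1_{\{z>0\}}\nabla p\to(\gamma-1)\nabla p$ in $L^2$.
Dividing by $\gamma$ gives Eq.~\eqref{eq:pweak}.

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic
differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{BC} P.~B\'enilan and M.~G. Crandall, \emph{The continuous dependence on
$\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$}, Indiana Univ. Math. J. 30
(1981), 161--177.

\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
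contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CF} L.~A. Caffarelli and A.~Friedman, \emph{Asymptotic behavior of
solutions of $u_t=\Delta u^m$ as $m\to\infty$}, Indiana Univ. Math. J. 36 (1987),
711--728.

\bibitem{D} N.~David, \emph{Phenotypic heterogeneity in a model of tumor growth:
existence of solutions and incompressible limit}, arXiv:2204.05590.

\bibitem{DP} N.~David and B.~Perthame, \emph{Free boundary limit of a tumor growth
model with nutrient}, J. Math. Pures Appl. 155 (2021), 62--82.

\bibitem{DS} N.~David and M.~Schmidtchen, \emph{On the incompressible limit for a
tumour growth model incorporating convective effects}, arXiv:2103.02564.

\bibitem{GKM} N.~Guillen, I.~Kim and A.~Mellet, \emph{A Hele-Shaw limit without
monotonicity}, Arch. Ration. Mech. Anal. 243 (2022), 829--868.

\bibitem{HLP} Q.~He, H.-L. Li and B.~Perthame, \emph{Incompressible limit of porous
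media equation with chemotaxis and growth}, arXiv:2312.16869.

\bibitem{HV} S.~Hecht and N.~Vauchelet, \emph{Incompressible limit of a mechanical
model for tissue growth with non-overlapping constraint}, Commun. Math. Sci. 15
(2017), 1913--1932.

\bibitem{Ig} N.~Igbida, \emph{$L^1$-theory for Hele-Shaw flow with linear drift},
arXiv:2105.00182.

\bibitem{J} M.~Jacobs, \emph{Existence of solutions to reaction cross diffusion
systems}, arXiv:2107.12412.

\bibitem{KPW} I.~Kim, N.~Po\v{z}\'ar and B.~Woodhouse, \emph{Singular limit of the
porous medium equation with a drift}, Adv. Math. 349 (2019), 682--732.

\bibitem{La} R.~Landes, \emph{On the existence of weak solutions for quasilinear
parabolic initial-boundary value problems}, Proc. Roy. Soc. Edinburgh Sect. A 89
(1981), 217--237.

\bibitem{LX} J.-G. Liu and X.~Xu, \emph{Existence and incompressible limit of a
tissue growth model with autophagy}, arXiv:2102.03844.

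\bibitem{MRS} B.~Maury, A.~Roudneff-Chupin and F.~Santambrogio, \emph{A macroscopic
crowd motion model of gradient flow type}, Math. Models Methods Appl. Sci. 20
(2010), 1787--1821.

\bibitem{PQV} B.~Perthame, F.~Quir\'os and J.~L. V\'azquez, \emph{The Hele-Shaw
asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. 212
(2014), 93--127.

\bibitem{PX} B.~C. Price and X.~Xu, \emph{Global existence theorem for a model
governing the motion of two cell populations}, Kinet. Relat. Models 13 (2020),
1175--1191.

\bibitem{W} M.~Wildes, \emph{Incompressible limit for an age-structured tumor
model}, arXiv:2603.04331.

\end{thebibliography}
\end{document}
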